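\documentclass[a4paper]{amsart}

\usepackage{amssymb}
\usepackage{enumitem}
\usepackage[margin=1.0in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(}\arabic*\textup{)}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Imag}{Im}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\wt}{wt}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\MM}{\mathfrak{M}}
\newcommand{\YY}{\mathfrak{Y}}
\newcommand{\PP}{\mathcal{P}}
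\newcommand{\BB}{\mathcal{B}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\GG}{\mathrm{G}_{\vartheta}}

\title[A short proof of the Kidwai--Williams formula]{A short proof of the Kidwai--Williams formula for \\ Donaldson--Thomas invariants of quadratic differentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Christ, Haiden, and Qiu attach to a meromorphic quadratic differential a stability condition on a 3-Calabi--Yau category.
Kidwai and Williams proved that, for a generic differential, its refined Donaldson--Thomas invariants are weighted counts of saddle connections and ring domains.
We give a short proof of their theorem in full generality.
It takes place in a single heart and needs no $A_\infty$-computations, mutations, or classification of string and band modules.
King's moment map equation shows directly that stable modules are straight lines.
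M\"obius inversion in the Hall algebra then reduces the generating series to a few classical $q$-series.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

In the work of Gaiotto, Moore, and Neitzke \cite{gmn}, BPS states appear as straight lines of finite length on the flat surface of a quadratic differential.
Bridgeland and Smith \cite{bs} realised such lines as stable objects of a 3-Calabi--Yau category, and Haiden, Katzarkov, and Kontsevich \cite{hkk} did the same in Fukaya categories of surfaces.
In the 3-Calabi--Yau setting one can go on to ask for the Donaldson--Thomas (DT) invariants of Kontsevich and Soibelman \cite{ks}.
Their numerical values were predicted by Iwaki and Kidwai \cite{ik}, and Haiden \cite{haiden} computed the refined invariants for differentials of finite area.

For differentials with poles of higher order, the problem was solved by Kidwai and Williams \cite{kw}, using the category of Christ, Haiden, and Qiu \cite{chq}.
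Theirs is the only proof known to us.
(Horn and M\"oller \cite{hm} have since treated wall-crossing for the numerical counts geometrically, by a method designed to bypass DT theory.)
The argument of \cite{kw} sorts the lines of a given direction into eight configurations and studies each in a heart adapted to it.
This requires showing that $A_\infty$-enhancements and orientation data survive four kinds of mutation.
Three of the configurations also need separate analyses of string and band modules.

\textbf{Results.}
We give a shorter proof of the main theorem of \cite{kw}, which reads as follows.
The terminology is recalled in Sections~\ref{sect:qd} and~\ref{sect:dt}.

\begin{theorem}[{\cite[Theorem~1.1]{kw}}]\label{thm:main}
Let $\varphi$ be a saddle-free generic infinite GMN differential, with lattice of classes $\Gamma$ and stability condition $\sigma_\varphi$.
For every $\gamma \in \Gamma \setminus \{0\}$, the refined DT invariant of $\sigma_\varphi$ is
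\[
\Omega(\gamma) = N_{\mathrm{I}}(\gamma) + 2N_{\mathrm{II}}(\gamma) + 4N_{\mathrm{III}}(\gamma) + q^{-1/2}N_{\mathrm{DRD}}(\gamma) + (q^{1/2} + q^{-1/2})N_{\mathrm{NRD}}(\gamma).
\]
\end{theorem}

The five numbers on the right count saddle connections of types I, II, and III, degenerate ring domains, and non-degenerate ring domains, all of class $\pm\gamma$.

We work throughout with modules over the Jacobian algebra of $\varphi$ itself.
The proof rests on three observations.
\begin{enumerate}
\item King's equation for a stable module says that the two Hermitian operators attached to the sides of a horizontal strip add up to a scalar.
Their eigenvalues are the positions at which a straight line crosses the strip.
The spectral theorem therefore classifies the stable modules.
\item A module restricts to a complex around each zero and simple pole.
By Gaussian elimination, the weight with which DT theory counts the module depends only on the homology of these complexes.
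\item The \emph{reciprocal} of the generating series only involves direct sums of stable modules.
Extensions between saddle connections, which are the source of the difficulty, never have to be classified.
\end{enumerate}
The generating series of a phase then becomes a product of the local factors in Table~\ref{table}.
Spiral domains play no role, and the hardest case of \cite{kw}, the barbell quiver, is the product of the third, fourth, and sixth rows.

\begin{table}[ht]
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|l|c|c|}
\hline
Piece of the surface & Class of ring domain & Factor of the generating series \\
\hline
Isolated type I saddle $s$ & none & $\EE(t^{\hat s})$ \\
Type II saddle $s$ & none & $\EE(t^{\hat s})^2$ \\
Type III saddle $s$ & $2\hat s$ & $\EE(t^{\hat s})^4\,\EE(-q^{-1/2}t^{2\hat s})^{-1}$ \\
Closed saddle $s$ & $\hat s$ & $\EE(-q^{-1/2}t^{\hat s})^{-1}$ \\
Straight bigon $s \cup s'$ & $\hat s + \hat s'$ & $\EE(t^{\hat s})\,\EE(t^{\hat s'})\,\EE(-q^{-1/2}t^{\hat s + \hat s'})^{-1}$ \\
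\hline
Open non-degenerate ring domain $R$ & $\hat R$ & $(1 - t^{\hat R})^{-1}$ \\
\hline
\end{tabular}
\medskip
\caption{The local factors. Here $\EE$ is the quantum dilogarithm.}\label{table}
\end{table}

Several ingredients are borrowed.
The moment map equation is King's \cite{king}, and we analyse it by the usual ladder-operator argument.
The inversion is a partial, motivic version of a lemma of Reineke \cite[Lemma~3.4]{reineke}.
Viewing modules over gentle algebras as circular complexes is standard; see \cite{cckw}.
Section~\ref{sect:config} uses the trivial-holonomy criterion of Masur and Zorich \cite{mz}.
The first five series in Table~\ref{table} are known as generating series of small quivers with potential \cite{dm_loop,haiden}, and they also govern the finite-area case \cite[Section~5]{haiden}; we derive them afresh.
We have not seen observations (1) and (2), or their combination with (3), elsewhere.

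No result proved in \cite{kw} is used, and no previously computed DT invariant is assumed.
From DT theory we take only the general facts listed in Section~\ref{sect:dt}.
We do not reprove the mutation invariance of \cite[Section~5]{kw}, since we do not need it.

\textbf{Organisation.}
Sections~\ref{sect:qd} and~\ref{sect:dt} contain background.
Section~\ref{sect:config} determines how saddle connections of one phase can meet.
Stable modules are classified in Section~\ref{sect:stable}, and weights are computed in Section~\ref{sect:weight}.
Theorem~\ref{thm:main} is proved in Section~\ref{sect:main}, using $q$-series identities whose verification is left to Section~\ref{sect:series}.

\section{Quadratic differentials and stability conditions}\label{sect:qd}

Our conventions are those of \cite[Sections~2 and~3]{kw}.
The geometric facts recalled here can be found in \cite[Sections~2 and~3]{bs} and \cite{strebel}.

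\subsection{Connections and their classes}

Let $\varphi$ be a meromorphic quadratic differential on a compact connected Riemann surface $X$.
Its zeros and simple poles are the \emph{finite critical points}, and its other poles are the \emph{infinite critical points}.
It is an \emph{infinite GMN differential} if its zeros are simple and it has critical points of both kinds.
The complement $X^\circ$ of the infinite critical points is then a flat surface, with cone angle $3\pi$ at each zero and $\pi$ at each simple pole.

A \emph{connection of phase $\vartheta$} is a maximal straight line avoiding the critical points and making angle $\pi\vartheta$ with the horizontal.
A connection of finite length is either \emph{periodic} or a \emph{saddle connection}, which has a finite critical point at each end.
A saddle connection is \emph{closed} if its endpoints coincide.
Otherwise it has \emph{type I}, \emph{II}, or \emph{III} according as none, one, or both of its endpoints are simple poles.
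Periodic connections sweep out maximal open cylinders, the \emph{ring domains}.
A \emph{non-degenerate} ring domain has finite width, and both its ends consist of saddle connections.
A \emph{degenerate} one has infinite width, with one such end and a double pole at the other.

Let $\Sigma \to X$ be the double cover on which $\psi = \sqrt{\varphi}$ is single-valued, and let $\Sigma^\circ$ be the preimage of $X^\circ$.
Every finite critical point is a branch point.
The preimage of a non-horizontal finite-length connection $c$, oriented so that $\Imag\psi > 0$, is a cycle with class $\hat c \in H_1(\Sigma^\circ; \mathbb{Z})$.
The class $\hat R$ of a ring domain is that of any of its periodic connections.
We put $Z(\gamma) = \oint_\gamma \psi$ and call $\frac{1}{\pi}\arg Z(\gamma)$ the \emph{phase} of $\gamma$.

\subsection{Strips, sides, and segments}

From now on $\varphi$ is \emph{saddle-free}: it has no horizontal saddle connection.
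The horizontal rays leaving the finite critical points then cut $X^\circ$ into finitely many strips and half-planes.
We call the boundary lines of these pieces \emph{sides}, and write $h, \bar h$ for the two sides of a strip.
Each side $h$ contains exactly one finite critical point $z$, and we say that $h$ is \emph{at} $z$.

Orient $h$ so that its piece lies on the left, and let $(h, x)$ be the point of $h$ at signed distance $x$ from $z$.
If $h^+$ is the next side anticlockwise around $z$, then the pieces are glued by
\begin{equation}\label{eq:glue}
(h, -x) \sim (h^+, x) \qquad (x > 0).
\end{equation}
The permutation $h \mapsto h^+$ has a 3-cycle for each zero and a fixed point for each simple pole.
We denote its inverse by $h \mapsto h^-$.

Let $Q_0$ be the set of strips.
Present strip $i$ as $\{0 < \Imag w < \Imag \rho_i\}$, with critical points at $0$ and $\rho_i$.
The saddle connections $[0, \rho_i]$ have linearly independent classes $\gamma_i$, with $Z(\gamma_i) = 2\rho_i$.
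Their span is $\Gamma = \mathbb{Z}^{Q_0}$.
The differential is \emph{generic} if any two elements of $\Gamma$ of equal phase are $\mathbb{Q}$-proportional.

Fix $\vartheta \in (0, 1)$ and put $\delta_i = \Real\rho_i - \cot(\pi\vartheta)\Imag\rho_i$.
A \emph{segment} is a line of phase $\vartheta$ across a strip.
The segments in strip $i$ are those joining
\begin{equation}\label{eq:segment}
(h, x) \quad \text{to} \quad (\bar h, \delta_i - x) \qquad (x \in \mathbb{R}).
\end{equation}
A finite-length connection $c$ of phase $\vartheta$ cannot enter a half-plane, so it is a finite chain of segments.
Slide all of these horizontally onto the lines $[0, \rho_i]$.
This homotopy respects \eqref{eq:glue}, so $\hat c = \sum_i d_i\gamma_i$, where $d_i$ is the number of segments of $c$ in strip $i$.

\subsection{The quiver with potential}

In terms of sides, the quiver with potential $(Q, W)$ of \cite{chq} and \cite[Section~3.1.3]{kw} is as follows.
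The vertices are the strips.
Whenever $h$ and $h^+$ are both sides of strips, there is an arrow from the strip of $h$ to the strip of $h^+$.
The potential is the sum of the resulting 3-cycles at zeros and the cubes of the loops at simple poles.

For a representation $M$ of $Q$, put $M_h = M_i$ if $h$ is a side of strip $i$, and $M_h = 0$ if $h$ is the side of a half-plane.
The arrows give maps $D_h \colon M_h \to M_{h^+}$, which we assemble into an operator $D = \bigoplus_z D_z$ on $\bigoplus_h M_h$, with one summand for each finite critical point.
Then
\[
\Tr W = \sum_{z \text{ zero}} \tfrac{1}{3}\Tr D_z^3 + \sum_{z \text{ simple pole}} \Tr D_z^3,
\]
and the Jacobian relations say exactly that $D^2 = 0$.
By a \emph{module} we mean a finite-dimensional nilpotent representation with $D^2 = 0$.
Its \emph{homology vector} $n(M)$ is given by
\[
n_h(M) = \dim(\ker D_h / \im D_{h^-}).
\]

The stability condition $\sigma_\varphi$ has the category of modules as its heart and $Z$ as its central charge, the class of a module being its dimension vector.
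For $N \neq 0$, the number $\delta(N) = \sum_i \delta_i \dim N_i$ has the same sign as $\vartheta$ minus the phase of $N$.
Hence $M$ is semistable of phase $\vartheta$ if and only if $\delta(M) = 0$ and $\delta(N) \geqslant 0$ for all $N \subset M$.
It is stable if, in addition, $\delta(N) > 0$ for $0 \neq N \neq M$.
We use the same terms for arbitrary representations.
The semistable modules of phase $\vartheta$ form an extension-closed abelian subcategory $\PP$, whose simple objects are the stable modules.

\subsection{Balanced representations}

A representation $(M_i, f_a)$ with Hermitian inner products on the $M_i$ is \emph{balanced} if
\[
\sum_{a \text{ ending at } i} f_a f_a^* - \sum_{a \text{ starting at } i} f_a^* f_a = \delta_i \cdot \mathrm{id}_{M_i} \qquad (i \in Q_0).
\]

\begin{theorem}[{King \cite[Section~6]{king}}]\label{thm:king}
Every stable representation admits balanced inner products.
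Every balanced representation is a direct sum of stable ones.
Homomorphisms between balanced representations commute with the adjoints $f_a^*$.
\end{theorem}
\begin{proof}
King takes $\delta$ integral, so we recall the standard argument in a form valid for real $\delta$.
Let $M$ be stable.
Balanced inner products are given by critical points of the function
\[
F(g) = \sum_{a \colon i \to j} \|g_j f_a g_i^{-1}\|^2 - 2\sum_i \delta_i \log|\det g_i|
\]
on $\prod_i \GL(M_i)$.
To minimise $F$ it suffices to consider $g = e^\eta$, with $\eta$ Hermitian of total trace zero.
For $\eta \neq 0$, the function $\tau \mapsto F(e^{\tau\eta})$ is convex.
It grows exponentially unless the sums $M_{\leqslant\lambda}$ of eigenspaces of $\eta$ are all subrepresentations, and in that case its linear term has slope $2\int \delta(M_{\leqslant\lambda})\,d\lambda > 0$.
So it tends to $+\infty$.
By convexity and compactness of the unit sphere, $F(e^\eta) > F(1)$ for all $\eta$ outside some ball, and $F$ has a minimum.

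If $M$ is balanced and $P$ is the orthogonal projection onto a subrepresentation $N$, then taking traces gives $\delta(N) = \sum_a \|P f_a (1 - P)\|^2$.
So $M$ is semistable, and if $\delta(N) = 0$ then $N^\perp$ is a subrepresentation.
This proves the second claim.
Applying it to the graph of a homomorphism proves the third.
\end{proof}

\section{Donaldson--Thomas theory}\label{sect:dt}

This section states all that we use from the general theory.
Fuller accounts are \cite[Sections~3 and~4]{dm_curves} and \cite[Section~4]{kw}.

\subsection{Hall algebras}

Let $\mathsf{K}$ be the Grothendieck ring of complex varieties, localised at $\LL = [\mathbb{A}^1]$ and at $\LL^j - 1$ for $j \geqslant 1$.
Let $\MM$ be the stack of modules.
The \emph{motivic Hall algebra} is the $\mathsf{K}$-module of classes $[\YY \to \MM]$ of stacks with affine stabilisers, completed with respect to dimension vectors.
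Classes are additive over stratifications, and a vector bundle of rank $r$ multiplies a class by $\LL^r$.
A representable morphism over $\MM$ which is an equivalence on $\CC$-points identifies classes \cite[Section~3]{bridgeland}.
The product $\YY \star \YY'$ is the stack of short exact sequences with first term in $\YY$ and last term in $\YY'$.

We write $[M]$ for the class of the point $\operatorname{Spec}\CC \to \MM$ given by a module $M$.
We write $1_{\mathcal{C}}$ for the class of the substack of objects of a subcategory $\mathcal{C}$.

\subsection{Vanishing cycles}

For a regular function $f$ on a smooth variety, let $\phi_f$ be the class of $f^{-1}(0)$ minus the motivic nearby cycle of $f$.
This is a monodromic motive over $f^{-1}(0)$; we do not normalise it by a power of $\LL$.
Let $\omega$ be the twisted Serre polynomial, which sends $\LL$ to $q$, and put $m(f, x) = \omega(\phi_f|_x)$.
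We need the following standard properties \cite{bittner,dl,looijenga}.
\begin{enumerate}[label=\textup{(V\arabic*)}]
\item The formation of $\phi_f$ commutes with smooth pullback.\label{v:smooth}
\item (Thom--Sebastiani.) If $f$ and $f'$ are functions of disjoint sets of variables, then $m(f + f', (x, x')) = m(f, x)\,m(f', x')$.\label{v:ts}
\item We have $m(0, 0) = 1$, $m(xy, 0) = q$, and $m(x^3, 0) = \omega(1 - [\mu_3]) = 2q^{1/2}$.\label{v:values}
\end{enumerate}

\subsection{Donaldson--Thomas invariants}

Let $U_d$ be the affine space of representations of $Q$ on the spaces $\CC^{d_i}$, and put $\chi(d, d') = \sum_i d_i d'_i - \sum_{a \colon i \to j} d_i d'_j$.
Consider power series over $\mathbb{Q}(q^{1/2})$ in symbols $t^d$, multiplied by $t^d t^{d'} = q^{(\chi(d, d') - \chi(d', d))/2}t^{d + d'}$.
By genericity we shall only ever multiply symbols with proportional exponents, so the twist will be trivial.

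\begin{theorem}[{\cite{ks}, \cite[Theorem~4.6, Proposition~4.8]{dm_curves}}]\label{thm:int}
There is a continuous ring homomorphism $I$ from the motivic Hall algebra to this ring of power series, linear over $\mathsf{K}$ via $\omega$, and determined by
\[
I[Y \to \MM] = q^{\chi(d, d)/2}\,\omega\Bigl(\int_Y \phi_{\Tr W}\Bigr)\,t^d
\]
for varieties $Y \to U_d$ parametrising modules.
It is the refined Kontsevich--Soibelman integration map for the canonical orientation data of $(Q, W)$.
\end{theorem}

Here $\int_Y$ denotes pullback to $Y$ followed by pushforward to a point.
The integral identity underlying this theorem is proved in \cite{le,np}.
For $u = q$, $q^{-1}$, or $\LL$, write $(u)_k = (1 - u)\cdots(1 - u^k)$.
The \emph{quantum dilogarithm} is $\EE(t) = \sum_{k \geqslant 0} (-q^{1/2}t)^k/(q)_k$.

\begin{definition}\label{def:dt}
For generic $\varphi$, the \emph{generating series} of phase $\vartheta$ is $\GG = I(1_\PP)$.
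The \emph{refined DT invariants} $\Omega(d) = \sum_k \Omega_k(d)q^{k/2}$ of the classes $d$ of phase $\vartheta$ are read off from the unique factorisation
\[
\GG = \prod_d \prod_{k \in \mathbb{Z}} \EE\bigl((-q^{1/2})^k t^d\bigr)^{(-1)^k\Omega_k(d)}.
\]
As usual $\Omega(-d) = \Omega(d)$, and $\Omega$ vanishes on phases with no semistable objects.
\end{definition}

\section{Configurations of saddle connections}\label{sect:config}

Assume from now on that $\varphi$ is generic.
Saddle connections and ring domains will have the fixed phase $\vartheta$.
The saddle connections are the edges of a finite graph embedded in $X$, the \emph{saddle graph}.
Its valency is at most three at a zero and at most one at a simple pole.
A \emph{straight bigon} is a pair of saddle connections joining two distinct zeros such that, on one side of the circle they form, both angles equal $\pi$.

\begin{proposition}\label{prop:config}
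Every component of the saddle graph is a single saddle connection or a straight bigon.
The ends of ring domains, other than double poles, correspond bijectively to the components which are type III saddles, closed saddles, or straight bigons.
The classes of these ring domains are as in Table~\ref{table}.
\end{proposition}

The proposition follows from a statement about pairs; compare \cite{mz} and \cite[Lemma~5.1]{bs}.

\begin{lemma}\label{lem:pair}
Two distinct saddle connections $s, s'$ with a common endpoint form a straight bigon.
The component of $X \setminus (s \cup s')$ containing its two angles $2\pi$ has no critical points.
\end{lemma}
\begin{proof}
Let $K = s \cup s'$, endpoints included.
By genericity $a\hat s = a'\hat s'$ for some positive integers $a, a'$.
So the corresponding difference of cycles bounds a 2-chain in $\Sigma^\circ$.
The multiplicity of this chain is a locally constant function $\beta$ on the complement in $\Sigma$ of the preimage of $K$.
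It is not identically zero, but vanishes over the infinite critical points.
The covering involution $\iota$ reverses both cycles, so $\beta + \beta\circ\iota$ has no jumps, and is therefore zero.

Choose a component $Y$ of $X \setminus K$ over which $\beta \neq 0$.
The sign of $\beta$ separates the two sheets over $Y$.
Thus $Y$ contains no critical point of either kind, and $\sqrt{\varphi}$ has a single-valued branch on it.

As $\varphi$ has an infinite critical point, $X \setminus K$ has a second component.
So $K$ is not a tree, and must be a bigon or a loop with a tail.
In both cases a regular neighbourhood of $K$ is an annulus, and $Y$ is bounded by just one of its two circles.
The integral of $\sqrt{\varphi}$ around this circle vanishes by Stokes' theorem.
On a unit tangent vector to the circle, $\sqrt{\varphi}$ takes the value $\pm e^{i\pi\vartheta}$, and the sign changes exactly at corners of angle $2\pi$.
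Hence $Y$ has at least two such corners.
A loop with a tail has none, so $K$ is a bigon with both angles $2\pi$ in $Y$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:config}]
By Lemma~\ref{lem:pair}, a component with more than two edges would consist of three edges joining two zeros.
Every region of its complement would then adjoin one of the edges, and so lie on the $2\pi$ side of the bigon formed by the other two.
This leaves no room for an infinite critical point.

A boundary circle of a regular neighbourhood of the saddle graph runs along an end of a ring domain exactly when all its corners have angle $\pi$.
A type I or II saddle has no such circle.
A type III saddle has one, which traverses it twice.
A closed saddle or a straight bigon has one, which traverses each edge once.
\end{proof}

\section{Stable modules and finite-length connections}\label{sect:stable}

Let $c$ be a finite-length connection.
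Consecutive segments of $c$ meet at a \emph{junction} $(h, -x) \sim (h^+, x)$ with $x > 0$.
Define a representation $M(c)$ with the segments of $c$ as an orthonormal basis, as follows.
At each junction, $D_h$ sends the segment with endpoint $(h, -x)$ to $\sqrt{x}$ times the segment with endpoint $(h^+, x)$.
All other matrix entries are zero.
Clearly $D^2 = 0$, and the dimension vector is $\hat c$.

Orient the periodic connections of each ring domain $R$ compatibly.
For such a connection $c$, we may more generally place a vector space $V$ on each segment and an automorphism of $V$ at each junction.
Up to isomorphism, the result depends only on the \emph{monodromy} $g \in \GL(V)$.
This is the product of the automorphisms along $c$, inverted where the arrow opposes the orientation.
All connections in $R$ cross the same rays in the same order, so we denote this representation by $B_R(V, g)$.
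For $|\zeta| = 1$, let $M(c, \zeta)$ be obtained from $M(c)$ by rescaling one entry so that the monodromy is multiplied by $\zeta$.
For a saddle connection $s$, we write $S_s = M(s)$.

\begin{proposition}\label{prop:stable}
The stable modules of phase $\vartheta$ are, without repetition, the $S_s$ for saddle connections $s$, and the $B_R(\CC, \lambda)$ for non-degenerate ring domains $R$ and $\lambda \in \CC^*$.
The latter have homology vector zero, while $n_h(S_s)$ is $1$ if $s$ has an end at $(h, 0)$ and is $0$ otherwise.
\end{proposition}

We first solve King's equation, ignoring nilpotency.

\begin{lemma}\label{lem:balanced}
The stable representations with $D^2 = 0$ are, without repetition, the $S_s$ and the $M(c, \zeta)$.
\end{lemma}
\begin{proof}
Given inner products on a representation $M$ with $D^2 = 0$, define Hermitian operators
\[
A_h = D_{h^-}D_{h^-}^* - D_h^* D_h \in \End(M_h),
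\]
and let $M_h(x)$ be the $x$-eigenspace of $A_h$.
The representation is balanced if and only if
\begin{equation}\label{eq:balanced}
A_h + A_{\bar h} = \delta_i, \qquad \text{that is,} \qquad M_h(x) = M_{\bar h}(\delta_i - x) \text{ for all } x,
\end{equation}
for the sides $h, \bar h$ of each strip $i$.
Comparing with \eqref{eq:segment}, we see that a balanced representation is an orthogonal sum $\bigoplus_e M_e$ indexed by segments, where $M_e = M_h(x)$ for either endpoint $(h, x)$ of $e$.

Since $D_h D_{h^-} = 0$, the positive semidefinite operators $D_{h^-}D_{h^-}^*$ and $D_h^* D_h$ have product zero.
They are therefore the positive and negative parts of $A_h$.
It follows that $D_h$ kills $M_h(x)$ for $x \geqslant 0$.
For $x > 0$, the spaces $M_h(-x)$ and $M_{h^+}(x)$ are the $x$-eigenspaces of $D_h^* D_h$ and $D_h D_h^*$, so that
\[
D_h \colon M_h(-x) \longrightarrow M_{h^+}(x)
\]
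is $\sqrt{x}$ times a unitary isomorphism.
Comparing with \eqref{eq:glue}, we see that if $M_e \neq 0$, then the connection through $e$ continues at both ends into segments $e'$ with $M_{e'} \cong M_e$, unless it hits a critical point.
Only finitely many $M_e$ are non-zero, so the connection has finite length.
Choosing orthonormal bases, and diagonalising the unitary monodromies, we write $M$ as a direct sum of representations $S_s$ and $M(c, \zeta)$.
By Theorem~\ref{thm:king}, every stable representation is thus on the list.

Conversely, in a representation on the list, $A_h$ multiplies the segment with endpoint $(h, x)$ by $x$.
So \eqref{eq:balanced} holds.
By Theorem~\ref{thm:king}, a homomorphism between two such representations commutes with the $A_h$, and hence sends each segment to a multiple of itself.
It is therefore zero unless the two connections and monodromies agree, and then it is a scalar.
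So the listed representations are pairwise non-isomorphic and indecomposable.
Being balanced, they are stable.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:stable}]
The homology at $h$ is $\ker A_h$, which gives the homology vectors.
A path in $Q$ either kills a segment or moves it steadily in one direction along its connection.
So $S_s$ is nilpotent, and $M(c, \zeta)$ is nilpotent unless all its arrows point the same way along $c$.

Let $c$ lie in the ring domain $R$, and let $x_1, \dots, x_\ell \neq 0$ be the coordinates at which it enters its successive strips.
The arrow at the $j$-th junction points along $c$ if and only if $x_j > 0$.
By \eqref{eq:glue} and \eqref{eq:segment}, the connections $c_u$ in $R$ have coordinates $x_j + u$, where $u$ ranges over the largest interval around $0$ on which none of these vanishes.
This interval is bounded exactly when the $x_j$ take both signs.
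Hence $M(c_u, \zeta)$ is nilpotent exactly when $R$ is non-degenerate.

In that case $M(c_u, \zeta) \cong B_R(\CC, \lambda)$, where
\[
\lambda = \zeta\prod_j |x_j + u|^{\operatorname{sgn}(x_j)/2}.
\]
Every factor is increasing in $u$, and the product tends to $0$ and $\infty$ at the two ends of the interval.
So $(u, \zeta) \mapsto \lambda$ is a bijection onto $\CC^*$.
\end{proof}

\section{The weight of a module}\label{sect:weight}

For a vector $n = (n_h)$ of non-negative integers, let $m_z(n) = m(\Tr\alpha^3, 0)$, where $\alpha$ ranges over the space $\bigoplus_{h \text{ at } z}\Hom(\CC^{n_h}, \CC^{n_{h^+}})$.
Put
\[
\kappa(n) = \sum_h \bigl(\tfrac{1}{2}n_h^2 - n_h n_{h^+}\bigr), \qquad \wt(n) = q^{\kappa(n)/2}\prod_z m_z(n).
\]
Neither stability nor genericity is used in this section.

\begin{proposition}\label{prop:weight}
Let $M$ be a module with dimension vector $d$ and homology vector $n$.
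\begin{enumerate}
\item If all modules in a finite-type family $\YY \to \MM$ have these two vectors, then $I[\YY \to \MM] = \wt(n)\,\omega[\YY]\,t^d$.\label{w:int}
\item We have $\dim\End(M) - \dim\Ext^1(M, M) = \kappa(n)$.\label{w:ext}
\end{enumerate}
\end{proposition}
\begin{proof}
Write $d_h = \dim M_h$ and $r_h = \operatorname{rank} D_h$.
The group $G = \prod_h \GL(M_h)$, which has one factor for each side rather than each strip, acts on $U_d$ and preserves $\Tr W$.
We use it to put $\Tr W$ in normal form near $D$, one critical point $z$ at a time.

Choose a decomposition $\bigoplus_{h \text{ at } z} M_h = V_1 \oplus V_2 \oplus V_3$, graded by sides, with $V_2 = \im D_z$ and $V_2 \oplus V_3 = \ker D_z$.
Identify $V_1$ with $V_2$ using $D_z$.
For $D'$ near $D_z$, replace $V_2$ by $D'V_1$.
Then replace $V_3$ by the space of those vectors in $V_1 \oplus V_3$ whose image under $D'$ has no component in $D'V_1$.
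This change of basis is regular in $D'$, is trivial at $D_z$, and brings $D'$ to the form
\[
T = \begin{pmatrix} 0 & u & x \\ 1 & v & 0 \\ 0 & y & \alpha \end{pmatrix}, \qquad \text{for which} \qquad \Tr T^3 = \Tr\alpha^3 + 3\Tr(xy) + \Tr\bigl((3u + v^2)v\bigr).
\]
Let $\mathsf{T} \subset U_d$ be the affine space of operators having this form at every $z$.
The action map $G \times \mathsf{T} \to U_d$ has a local section through $(1, D)$, so it is smooth there.

Take $3u + v^2$ as a coordinate in place of $u$.
The last two traces are perfect pairings, since $h^{+++} = h$.
After rescaling coordinates, $\Tr W|_{\mathsf{T}}$ is therefore the sum of the functions $\Tr\alpha^3$ and of $N$ products of two further coordinates, where
\[
N = \sum_h r_{h^+}(r_h + n_h)
\]
counts the entries of the blocks $v$ and $x$.
By \ref{v:smooth}--\ref{v:values}, we get $m(\Tr W, D) = q^N\prod_z m_z(n)$.
We also see that the Hessian of $\Tr W$ at $D$ has rank $2N$.
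Each strip has two sides, so $\chi(d, d) = \sum_h(\frac{1}{2}d_h^2 - d_h d_{h^+})$.
Substituting $d_h = r_{h^-} + n_h + r_h$ and using $h^{++} = h^-$, we obtain
\begin{equation}\label{eq:kappa}
\chi(d, d) + 2N = \kappa(n).
\end{equation}

\ref{w:int}
The vectors $d$ and $n$ determine the ranks $r_h$, because the cycles of $h \mapsto h^+$ have odd length.
So all modules in the family lie in the orbit $GD$.
On this orbit the kernels and images of the arrows are vector bundles, and choosing bases adapted to them gives Zariski-local sections of $G \to GD$.
By \ref{v:smooth}, applied to the action and the projection $G \times U_d \to U_d$, the pullback of $\phi_{\Tr W}$ along $G \to GD$ is constant.
Hence $\int_Y \phi_{\Tr W} = [Y]\cdot\phi_{\Tr W}|_D$ for every variety $Y \to GD$.
Together with \eqref{eq:kappa}, this proves the claim for such $Y$.
It follows for stacks by $\mathsf{K}$-linearity.

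\ref{w:ext}
The space $\Ext^1(M, M)$ is the quotient of $\{\xi \in U_d : D\xi + \xi D = 0\}$ by the coboundaries $\eta D - D\eta$, where $\eta \in \bigoplus_i \End(M_i)$.
The former space is the kernel of the Hessian, of dimension $\dim U_d - 2N$.
The coboundaries form a space of dimension $\sum_i d_i^2 - \dim\End(M)$.
Now apply \eqref{eq:kappa}.
\end{proof}

At a zero where some $n_h$ vanishes, $\Tr\alpha^3$ is identically zero, so $m_z(n) = 1$.
It remains to treat simple poles.
Put $p = q^{-1}$, and define polynomials $H_k$ by $H_{-1} = 0$, $H_0 = 1$, and
\begin{equation}\label{eq:H}
H_{k + 1} - 2H_k = -(1 - p^k)H_{k - 1} \qquad (k \geqslant 0).
\end{equation}

\begin{lemma}\label{lem:pole}
If $h$ is the side at a simple pole $z$ and $n_h = k$, then $m_z(n) = q^{k^2/2}H_k$.
\end{lemma}
\begin{proof}
The left-hand side depends only on $k$; call it $m_k$.
By \ref{v:values}, $m_0 = 1$ and $m_1 = 2q^{1/2}$.
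Consider the quiver with one loop $a$ and potential $a^3$.
It arises from a single strip with a simple pole on one side and, on the other, a zero adjoining two half-planes.
So Proposition~\ref{prop:weight} applies to it.

Let $S$ be the simple module.
Then $S^k$ has homology $(k, k)$ on the two sides of the strip, and so has weight $m_k$.
The product $[S] \star [S^k]$ is the quotient stack of $\Ext^1(S^k, S) = \CC^k$ by the trivial action of $\Hom(S^k, S) = \CC^k$.
In a non-split extension $a$ has rank one, so the homology is $(k - 1, k + 1)$ and the weight is $q^k m_{k - 1}$.
Applying $I$ gives
\[
m_1 m_k = q^{-k}\bigl(m_{k + 1} + (q^k - 1)q^k m_{k - 1}\bigr) \qquad (k \geqslant 1).
\]
This is the recurrence \eqref{eq:H} for $q^{-k^2/2}m_k$.
\end{proof}

\section{Donaldson--Thomas invariants for finite-length connections}\label{sect:main}

We first count the part of $\PP$ that comes from the interiors of ring domains, and then account for the saddle connections by inversion.
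Products over $R$ run over the non-degenerate ring domains.

\subsection{Ring domains}

Let $\BB \subset \PP$ consist of the modules $E$ with $\Hom(S_s, E) = 0$ for all saddle connections $s$.

\begin{proposition}\label{prop:bands}
We have $I(1_\BB) = \prod_R (1 - t^{\hat R})^{-1}$.
\end{proposition}
\begin{proof}
Let $B = B_R(\CC, \lambda)$, and let $S$ be any other stable module in $\PP$.
Since $n(B) = 0$, applying Proposition~\ref{prop:weight}\ref{w:ext} to $B$, $S$, and $B \oplus S$ gives
\[
\dim\Ext^1(B, B) = 1, \qquad \Ext^1(B, S) = \Ext^1(S, B) = 0.
\]
So each object of $\PP$ is the direct sum of one filtered by the $S_s$ and one filtered by the $B_R(\CC, \lambda)$.
Thus $\BB$ is the extension closure of the $B_R(\CC, \lambda)$.

We claim that the exact functor $(V_R, g_R)_R \mapsto \bigoplus_R B_R(V_R, g_R)$ is an equivalence onto $\BB$.
First we show that its image contains a non-split self-extension of $B$.
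Write $B = M(c, \zeta)$ and $D = \sum_j D^{(j)}$, where $D^{(j)}$ is the entry at the $j$-th junction.
With $x_j$ as in the proof of Proposition~\ref{prop:stable}, put $\xi = \sum_j D^{(j)}/x_j$.
The extension $\bigl(\begin{smallmatrix} D & \xi \\ 0 & D \end{smallmatrix}\bigr)$ has an invertible matrix at each junction, so it is of the form $B_R(\CC^2, g)$.
On $M_h$, the operator $D\xi^* - \xi^* D$ is diagonal, with entry $1$ at the segments entering the strip through $h$ and $-1$ at those leaving through $h$.
The two sides of each strip therefore cancel in
\[
\Tr\bigl(\xi^*(\eta D - D\eta)\bigr) = \Tr\bigl(\eta(D\xi^* - \xi^* D)\bigr), \qquad \eta \in \bigoplus_i \End(M_i).
\]
So $\xi \neq 0$ is orthogonal to all coboundaries, and the extension does not split.

The functor is thus bijective on $\Hom$ and $\Ext^1$ between simple objects.
Its source consists of modules over copies of $\CC[g^{\pm 1}]$, so has no $\Ext^2$.
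By the five lemma and induction on length, the functor is bijective on $\Hom$ and $\Ext^1$ between all objects.
This proves the claim.

The stack of objects of $\BB$ therefore has the same class as $\coprod_{(k_R)}\prod_R \GL_{k_R}/\GL_{k_R}$, where the quotients are by conjugation.
Each component has motive $1$ and parametrises modules with $n = 0$ and dimension vector $\sum_R k_R\hat R$.
As $\wt(0) = 1$, the result follows from Proposition~\ref{prop:weight}\ref{w:int}.
\end{proof}

\subsection{Saddle connections}

Let $k = (k_s)$ range over assignments of non-negative integers to the saddle connections, and put $S^k = \bigoplus_s S_s^{\oplus k_s}$.
In the Hall algebra, define
\[
\Xi = \sum_k \frac{[S^k]}{\prod_s (\LL)_{k_s}}.
\]

\begin{lemma}\label{lem:inversion}
We have $\Xi \star 1_\PP = 1_\BB$.
\end{lemma}
\begin{proof}
The product $[S^k] \star 1_\PP$ is the stack of modules $E \in \PP$ with an injection $S^k \to E$.
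The $S_s$ are distinct simple objects of $\PP$.
So an injection is a choice, for each $s$, of $k_s$ linearly independent vectors in $\Hom(S_s, E)$.
Stratify the stack of objects of $\PP$ by the numbers $b_s = \dim\Hom(S_s, E)$, so that these spaces form vector bundles on each stratum.
The part of $\Xi \star 1_\PP$ over a stratum is then the class of the stratum multiplied by
\[
\prod_s \sum_{l \geqslant 0} \frac{(\LL^{b_s} - 1)(\LL^{b_s} - \LL)\cdots(\LL^{b_s} - \LL^{l - 1})}{(\LL)_l}
= \prod_s \sum_{l \geqslant 0} (-1)^l \LL^{\binom{l}{2}}\binom{b_s}{l}_{\!\LL}
= \prod_s \prod_{j = 0}^{b_s - 1}(1 - \LL^j),
\]
by Gauss's binomial theorem.
This is $1$ if all the $b_s$ vanish, and $0$ otherwise.
\end{proof}

\begin{proposition}\label{prop:saddles}
The series $I(\Xi)^{-1}$ is the product, over the components of the saddle graph, of the factors in the first five rows of Table~\ref{table}.
\end{proposition}
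\begin{proof}
By Proposition~\ref{prop:stable}, the homology vector $n$ of $S^k$ has $n_h = k_s$ if $s$ has an end at $(h, 0)$, and $n_h = 0$ if no saddle connection does.
In particular, $\frac{1}{2}\sum_h n_h^2 = \sum_s k_s^2$.
No zero is trivalent, by Proposition~\ref{prop:config}, so $m_z(n) = 1$ at all zeros.
Put $y_s = -q^{-1/2}t^{\hat s}$, so that $q^{l^2/2}t^{l\hat s}/(q)_l = y_s^l/(p)_l$.
Proposition~\ref{prop:weight}\ref{w:int} and Lemma~\ref{lem:pole} now give
\[
I(\Xi) = \sum_k \prod_s \frac{y_s^{k_s}}{(p)_{k_s}} \prod_{h \text{ at a zero}} p^{n_h n_{h^+}/2} \prod_{h \text{ at a simple pole}} H_{n_h}.
\]
This sum factorises over the components of the saddle graph.

A closed saddle contributes
\[
\sum_l \frac{p^{l^2/2}y_s^l}{(p)_l} = \sum_l \frac{t^{l\hat s}}{(q)_l} = \EE(-q^{-1/2}t^{\hat s}).
\]
Isolated saddles of types I, II, and III, and straight bigons, contribute respectively
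\[
\sum_l \frac{y_s^l}{(p)_l}, \qquad \sum_l \frac{H_l\,y_s^l}{(p)_l}, \qquad \sum_l \frac{H_l^2\,y_s^l}{(p)_l}, \qquad \sum_{l, l'} \frac{p^{ll'}y_s^l\,y_{s'}^{l'}}{(p)_l(p)_{l'}}.
\]
By Lemma~\ref{lem:series} below, these are $\ee(y_s)$, $\ee(y_s)^2$, $\ee(y_s)^4/\ee(y_s^2)$, and $\ee(y_s)\ee(y_{s'})/\ee(y_s y_{s'})$, where $\ee(y) = \EE(-q^{1/2}y)^{-1}$.
Finally, $\ee(y_s) = \EE(t^{\hat s})^{-1}$ and $\ee(y_s y_{s'}) = \EE(-q^{-1/2}t^{\hat s + \hat s'})^{-1}$, including when $s = s'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $Z(\gamma)$ is real, then both sides vanish: every non-zero module has $\Imag Z > 0$, and a saddle-free differential has no horizontal finite-length connection.
Otherwise, replacing $\gamma$ by $-\gamma$ if necessary, we may assume that its phase $\vartheta$ lies in $(0, 1)$.

By Theorem~\ref{thm:int} and Lemma~\ref{lem:inversion}, we have $\GG = I(\Xi)^{-1}I(1_\BB)$.
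By Propositions~\ref{prop:bands} and~\ref{prop:saddles}, this is the product of the factors in Table~\ref{table}.
Regroup them using Proposition~\ref{prop:config}.
Each saddle connection $s$ of type I, II, or III contributes $\EE(t^{\hat s})$ to the power $1$, $2$, or $4$ respectively.
Each end of a ring domain $R$, other than a double pole, contributes $\EE(-q^{-1/2}t^{\hat R})^{-1}$.
This is the whole contribution of a degenerate ring domain.
A non-degenerate one has two such ends and an interior, which together give
\[
(1 - t^{\hat R})^{-1}\,\EE(-q^{-1/2}t^{\hat R})^{-2} = \EE(-q^{1/2}t^{\hat R})^{-1}\,\EE(-q^{-1/2}t^{\hat R})^{-1},
\]
by \eqref{eq:shift} below.
By Definition~\ref{def:dt}, these five kinds of factor add $1$, $2$, $4$, $q^{-1/2}$, and $q^{1/2} + q^{-1/2}$ to the invariant of their class.
\end{proof}

\begin{remark}
It is noted in \cite{kw} that the formula persists when $\varphi$ is not saddle-free, provided its polar type is not $\{-2\}$.
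In that case $\sigma_\varphi$ is a rotation of the stability condition of a saddle-free differential \cite{chq}, in whose heart the invariants are computed.
Rotation changes neither genericity nor the right-hand side of the formula.
So this extension also follows from Theorem~\ref{thm:main}, whichever rotation is chosen.
\end{remark}

\section{Four \texorpdfstring{$q$}{q}-series}\label{sect:series}

The $H_k$ are the values at $1$ of the Rogers--Szeg\H{o} polynomials, and the identities below are classical \cite[Chapters~2 and~3]{andrews}.
The first is Euler's, the third is a case of the $q$-Mehler formula, and the fourth is a form of the $q$-binomial theorem.
We include a proof for completeness.

\begin{lemma}\label{lem:series}
With $p = q^{-1}$ and $\ee(y) = \EE(-q^{1/2}y)^{-1}$, we have
\begin{align*}
\sum_k \frac{y^k}{(p)_k} &= \ee(y), & \sum_k \frac{H_k\,y^k}{(p)_k} &= \ee(y)^2, \\
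\sum_k \frac{H_k^2\,y^k}{(p)_k} &= \frac{\ee(y)^4}{\ee(y^2)}, & \sum_{k, l} \frac{p^{kl}y^k x^l}{(p)_k(p)_l} &= \frac{\ee(y)\ee(x)}{\ee(yx)}.
\end{align*}
\end{lemma}
\begin{proof}
Comparing coefficients gives $\EE(-q^{1/2}y) = (1 - y)\EE(-q^{-1/2}y)$, that is,
\begin{equation}\label{eq:shift}
\ee(py) = (1 - y)\,\ee(y).
\end{equation}
Write $\tilde F(y) = F(py)$.
An invertible power series $F$ in $y$ is determined by its constant term and the ratio $\tilde F/F$.
By \eqref{eq:shift}, the ratios for the four right-hand sides are
\[
1 - y, \qquad (1 - y)^2, \qquad \frac{(1 - y)^3}{(1 + y)(1 - py^2)}, \qquad \frac{1 - y}{1 - yx}.
\]
The constant terms of the two sides agree, in the fourth case by the first identity.
It remains to compute the ratio for each left-hand side $F$.
We use the fact that if $F = \sum_k a_k y^k/(p)_k$, then
\[
\sum_k a_{k + 1}\frac{y^k}{(p)_k} = \frac{F - \tilde F}{y}, \qquad \sum_k (1 - p^k)a_{k - 1}\frac{y^k}{(p)_k} = yF.
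\]

For the first series, $(F - \tilde F)/y = F$.
For the second, \eqref{eq:H} gives $(F - \tilde F)/y - 2F = -yF$.
For the third, put $C = \sum_k H_k H_{k + 1}y^k/(p)_k$.
Multiplying \eqref{eq:H} by $H_k$, and squaring \eqref{eq:H}, give respectively
\[
C - 2F = -yC, \qquad (F - \tilde F)/y - 4C + 4F = y(F - p\tilde F).
\]
Eliminating $C$ yields $(1 + y)(1 - py^2)\tilde F = (1 - y)^3 F$.
For the fourth, $F - \tilde F = yF(y, px)$, and by symmetry $F(y, px) = F - x\tilde F$.
Hence $(1 - yx)\tilde F = (1 - y)F$.
In each case the ratio is the required one.
\end{proof}

\end{document}
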